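\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\vo}{v_{oct}}
\newcommand{\vt}{v_{tet}}
\newcommand{\cut}{\backslash\!\backslash}
\newcommand{\arsinh}{\operatorname{arsinh}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{question}{Question}

\begin{document}

\title{Exact Turaev volumes of virtual and classical links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Turaev volume of a link is the least hyperbolic volume among the alternating links in thickened surfaces that Turaev's construction associates to its diagrams. The authors who introduced it left it uncomputed for every link, and asked whether it equals the hyperbolic volume for a hyperbolic alternating link. We give a lower bound that is read from one diagram of a virtual link and holds for all of its diagrams. The bound is attained by infinite families of links of unbounded volume, and for the alternating links among them the two volumes agree. For classical alternating links we prove the equality up to volume $2\vo$, and up to volume $26.70$ when only classical diagrams are allowed. We also show that the trivial knot has Turaev volume $2\vo$, as conjectured. For classical links of large volume the question remains open.
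\end{abstract}

\maketitle

\section{Introduction}

Hyperbolic volume is a powerful invariant, but only hyperbolic links have one. In \cite{TH}, Adams, Eisenberg, Greenberg, Kapoor, Liang, O'Connor, Pacheco-Tallaj and Wang used a construction of Turaev \cite{Turaev} to attach a volume to every classical or virtual link. We begin by recalling how. By a crossing we always mean a classical crossing.

\begin{definition}
Let $D$ be a connected virtual link diagram. Its \emph{state circles} are the $A$-circles and $B$-circles obtained by giving all crossings the $A$-smoothing or all the $B$-smoothing. Attaching a disk to the underlying graph of $D$ along each state circle gives the closed \emph{Turaev surface} $F(D)$. The graph is the projection of an alternating link in the orientable $I$-bundle over $F(D)$, called the \emph{Turaev realization} of $D$.
\end{definition}

We call $D$ \emph{hyperbolic} if its realization is tg-hyperbolic. This means that the complement has a finite volume hyperbolic metric with totally geodesic boundary, once boundary spheres are capped and boundary tori removed. The volume is denoted $\vol_T(D)$.

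\begin{definition}
The \emph{Turaev volume} $\vol_T(K)$ of a link $K$ is the minimum of $\vol_T(D)$ over its hyperbolic diagrams. If $K$ is classical, the \emph{classical Turaev volume} $\vol_{CT}(K)$ is the minimum over its classical hyperbolic diagrams.
\end{definition}

These minima exist by \cite{TH}. The difficulty in computing them is that infinitely many diagrams compete, and no Turaev volume is determined in \cite{TH}. An alternating diagram is its own realization, so a hyperbolic alternating link has $\vol_T(K)\le\vol(K)$. It is conjectured in \cite{TH} that equality holds for classical links. Alternating virtual links also have hyperbolic volumes \cite{TG}, and the same question applies to them. To state our results, we need some terms for the underlying graph.

\begin{definition}
A \emph{shadow} is a $4$-regular graph whose half-edges are divided into two opposite pairs at each vertex. Every diagram has a shadow, with one vertex for each crossing. A \emph{corner} is a pair of half-edges at a vertex that are not opposite. A closed walk is \emph{turning} if it passes through a corner at each step. The \emph{girth} is the least length of a cycle, where loops and double edges count as cycles.
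\end{definition}

State circles are closed turning walks. Each corner lies on exactly one of them, and each edge lies on one $A$-circle and one $B$-circle.

\begin{definition}
Give each state circle of $D$ a weight in $(0,\pi/2]$, and give each corner the weight of its circle. The weights are \emph{admissible} if the shadow has girth at least $4$ and every closed turning walk has total weight at least $2\pi$.

For $p,q\geq4$, the diagram has \emph{type} $(p,q)$ if all $A$-circles have length $p$ and all $B$-circles have length $q$. It is \emph{wide} if in addition the weights $2\pi/p$ on the $A$-circles and $2\pi/q$ on the $B$-circles are admissible.
\end{definition}

Wideness rules out short cuts around the surface. For $p=q$, it holds whenever the girth is $p$. Every alternating diagram of type $(p,q)$ has wide finite covers, with arbitrarily many crossings (Lemma \ref{covers}).

Write $\vo=3.6638\ldots$ and $\vt=1.0149\ldots$ for the volumes of the regular ideal octahedron and tetrahedron. For $\alpha,\beta\ge0$ with $\alpha+\beta\le\pi$, set
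\[
k(\alpha,\beta)=\frac12\left(\vo-\lambda\Big(\frac{\alpha+\beta}2\Big)-\lambda\Big(\frac{\alpha-\beta}2\Big)\right),
\qquad\text{where }\ \lambda(x)=\int_0^x\arsinh(\tan t)\,dt .
\]
Also set $V_p=4k(2\pi/p,2\pi/p)$. Since $\lambda(\pi/2)=\vo/2$, these numbers increase from $V_4=\vo$ to $2\vo$.

\begin{theorem}\label{main}
Let $D$ be a diagram of a virtual link $K$, with $c$ crossings.
\begin{enumerate}[(i)]
\item If $D$ has admissible weights, and $\alpha_e,\beta_e$ are the weights of the two circles along the edge $e$, then
\[\vol_T(K)\ge 2\sum_e k(\alpha_e,\beta_e).\]
\item If $D$ is wide of type $(p,q)$, then $\vol_T(K)=\vol_T(D)=4c\,k(2\pi/p,2\pi/q)$.
\item If $D$ is wide and alternating, then $K$ is tg-hyperbolic and $\vol_T(K)=\vol(K)$.
\end{enumerate}
\end{theorem}

For an arbitrary diagram of girth at least $p\ge 4$, part (i) determines the Turaev volume up to a factor $1-O(p^{-2})$. See Corollary \ref{girth}. Control over all the diagrams of $K$ comes from the following fact.

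\begin{theorem}\label{contain}
Suppose that $K$ has a connected diagram whose shadow $G$ has girth at least $4$. Then the shadow of every connected diagram of $K$ can be turned into $G$, together with some crossing-free circles, by smoothing crossings.
\end{theorem}

A planar shadow always has girth at most $3$, so Theorem \ref{main} does not apply to classical diagrams. We do not prove the classical conjecture in full. Our methods give the following part of it.

\begin{theorem}\label{classical}
Let $L$ be a hyperbolic alternating classical link.
\begin{enumerate}[(i)]
\item If $\vol(L)\le2\vo$, then $\vol_T(L)=\vol_{CT}(L)=\vol(L)$.
\item If $\vol(L)\le4V_8=26.70\ldots$, then $\vol_{CT}(L)=\vol(L)$.
\end{enumerate}
Every classical link of Turaev volume less than $2\vo$ is hyperbolic and alternating. The trivial knot has Turaev volume exactly $2\vo$.
\end{theorem}

In \cite{TH}, the equality $\vol_{CT}=\vol$ is proved for alternating knots of volume below $\vo$ and for alternating two-component links of volume below $2\vo$. The value for the trivial knot is conjectured there.

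Several earlier ideas enter the proofs. The realizations of type $(p,q)$ are right-angled tiling links, whose geometry is described in \cite{ACM, CKP1, KK}. Lower bounds for alternating links on surfaces in terms of twist number appear in \cite{HP, KP}, but they are not sharp for these links. We instead cut along both checkerboard surfaces, as Champanerkar, Kofman and Purcell did in the $3$-sphere \cite{CKP2}, and use the circle patterns of Bobenko and Springborn \cite{BS}. The principle that a rigid virtual diagram reappears inside every equivalent diagram is due to Manturov \cite{Man1, Man2}, who established versions of it with parity and with the $sl_3$ bracket. Our proof of Theorem \ref{contain} uses curves on surfaces, in the spirit of \cite{HS, Sch}.

In Section 2 we prove Theorem \ref{contain}. In Section 3 we bound the volume of a realization from below in terms of a smoothing of its diagram. Section 4 combines the two to prove Theorem \ref{main}. Section 5 gives examples and the proof of Theorem \ref{classical}.

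\section{Smoothings of virtual link diagrams}

To \emph{smooth} a vertex of a shadow is to delete it and join its half-edges along two complementary corners. A shadow \emph{contains} $G$ if smoothing some of its vertices produces $G$ together with any number of crossing-free circles.

An embedding of a shadow in a surface is always required to keep opposite half-edges opposite. The boundary components of a regular neighborhood are then closed turning walks, which together use each corner once. Such a walk does not backtrack, so its length is at least the girth.

A \emph{curve system} is a finite collection of closed curves in general position on a closed orientable surface. A \emph{descending move} is an isotopy, the removal of a monogonal or bigonal face, or a Type III move across a triangular face. We use two known results.

\begin{theorem}[de Graaf--Schrijver \cite{dGS}]\label{dgs}
Descending moves take any curve system to a minimally crossing one, in which each curve and each pair of curves has the least number of crossings allowed by their homotopy classes.
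\end{theorem}

Recall that a link in a thickened surface is \emph{destabilized} by cutting along a vertical annulus $\gamma\times I$ that misses an isotopic copy of the link, capping off, and discarding empty components. The link is \emph{irreducible} if no destabilization changes it.

\begin{theorem}[Kuperberg \cite{Kup}]\label{kup}
All representatives of a virtual link in thickened surfaces destabilize to the same irreducible representative, up to homeomorphism.
\end{theorem}

For the rest of the section, $D$ is a connected diagram of $K$ whose shadow $G$ has girth at least $4$.

\begin{lemma}\label{moves}
If a descending move takes $C$ to $C'$, and $C'$ contains $G$, then $C$ contains $G$.
\end{lemma}

\begin{proof}
Removing a monogon or bigon can be achieved by smoothing its crossings. So consider a Type III move, and number the six ends of the triangle cyclically.

Smooth some of the three crossings of the triangle. The surviving crossings lie on a cycle within the picture in three cases: all three survive, two survive and the third is smoothed so as to close up a bigon, or one survives and the others close up a monogon. None of these can occur in a smoothing that produces $G$. Ignoring crossing-free circles, the remaining outcomes are exactly the following.
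\begin{enumerate}[(i)]
\item The five planar matchings of the ends.
\item The six pictures with one crossing attached to four consecutive ends and an arc joining the other two.
\item The three pictures with two crossings joined by an edge, each attached to three consecutive ends.
\end{enumerate}
This list is unchanged when the numbering is shifted by one, and that shift exchanges the two sides of the Type III move. So any outcome used in $C'$ is also available in $C$.
\end{proof}

Let $\Sigma$ be the surface obtained by capping off the untwisted ribbon neighborhood of $D$. Then $D$ projects to a curve system $C_0$ on $\Sigma$, all of whose faces are disks with at least four sides.

\begin{lemma}\label{base}
The link that $D$ defines in $\Sigma\times I$ is irreducible, and its components are homotopically nontrivial. Every curve system on $\Sigma$ homotopic to $C_0$ contains $G$.
\end{lemma}

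\begin{proof}
Make each cell of the decomposition dual to $C_0$ a unit square. All cone angles are at least $2\pi$, so the universal cover of $\Sigma$ is a $\mathrm{CAT}(0)$ plane. The components of $C_0$ lift to complete geodesics, which we call \emph{lines}. In particular, the components are nontrivial. Two lines meet at most once, and at a right angle, so no three lines meet pairwise.

The only descending moves available for $C_0$ are isotopies. By Theorem \ref{dgs}, $C_0$ is therefore minimally crossing. Suppose that an essential simple closed curve $\gamma$ misses a system homotopic to $C_0$. Applying Theorem \ref{dgs} to $C_0\cup\gamma$ makes $\gamma$ disjoint from $C_0$, while changing $C_0$ only by isotopy. This is impossible, as the faces are disks. Irreducibility follows.

By Theorem \ref{dgs} and Lemma \ref{moves}, it remains to show that a minimally crossing system $C_1$ homotopic to $C_0$ has shadow $G$. Lifting the homotopy gives an equivariant bijection $\ell\mapsto\ell'$ from lines to lifts of the components of $C_1$, which moves points a bounded distance.

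If $\ell$ and $m$ cross, then $m$ travels arbitrarily far from $\ell$ on both sides, so $\ell'$ and $m'$ meet. The pair $\{\ell,m\}$ has trivial stabilizer, so this gives a distinct crossing of $C_1$ for each crossing of $C_0$. The two systems have equally many crossings, so there are no others. Thus each $\ell'$ is embedded, and $\ell'$ and $m'$ meet once if $\ell$ and $m$ cross and are otherwise disjoint.

Call two lines \emph{parallel} if they are a bounded distance apart. Parallel lines are disjoint and cross the same lines. A class of parallel lines is ordered from one side to the other, and so is its image under the bijection. The stabilizer of the class preserves these orders, since an element reversing them would be a half-turn. It has the same finite number of orbits on both ordered sets. So it acts trivially on both, if they are finite, or else it acts on both as the same translations of $\mathbb Z$. We may therefore rechoose the bijection within each class, equivariantly, so that it preserves order.

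If $m$ and $n$ are disjoint and not parallel, then $n$ travels arbitrarily far from $m$ on one side, and $n'$ lies on the corresponding side of $m'$. So for every disjoint pair the bijection preserves the side of $m$ on which $n$ lies. For every crossing pair it preserves the direction of crossing. The lines that cross a given $\ell$ are pairwise disjoint, so these data determine their order along $\ell$. Hence the bijection induces an equivariant isomorphism of the lifted shadows, and $C_1$ has shadow $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contain}]
Draw the given diagram of $K$ on its own capped ribbon surface $\Sigma_0$. By Theorem \ref{kup} and Lemma \ref{base}, there is a sequence of destabilizations
\[(\Sigma_0,L_0),\ (\Sigma_1,L_1),\ \ldots,\ (\Sigma_n,L_n)\]
ending with the link of $D$ in $\Sigma_n\times I=\Sigma\times I$. Since $\Sigma$ is connected, so is each $\Sigma_i$.

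Let $\gamma_i\subset\Sigma_i$ be the curve used at step $i$. The inclusion into $\Sigma_{i+1}$ of the part of $\Sigma_i$ that is kept extends to a map $r_i\colon\Sigma_i\to\Sigma_{i+1}$, because the boundary of that part bounds disks in $\Sigma_{i+1}$. If $\gamma_i$ separates, we take $r_i$ to send the discarded side into the capping disk. The map $r_i$ carries the homotopy classes of $L_i$ to those of $L_{i+1}$. So all of these classes are nontrivial.

We show, by downward induction on $i$, that every curve system $C$ on $\Sigma_i$ homotopic to the projection of $L_i$ contains $G$. The case $i=n$ is Lemma \ref{base}. For $i<n$, apply Theorem \ref{dgs} to $C\cup\gamma_i$. The curve $\gamma_i$ stays simple, so after an ambient isotopy we may suppose that it ends where it began. Each move changes $C$ by a descending move, and the final system $C'$ is disjoint from $\gamma_i$.

No component of $C'$ lies on a discarded side, since its image under $r_i$ would be trivial. Thus $C'$ is also a curve system on $\Sigma_{i+1}$, and it is homotopic to the projection of $L_{i+1}$. It contains $G$ by induction, and so $C$ contains $G$ by Lemma \ref{moves}. The case $i=0$ is the theorem.
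\end{proof}

\section{A lower bound on volume}

Call a diagram \emph{reduced} if its realization has no monogonal face. Such a face comes from a kink of the diagram. Removing the kink changes neither the link nor the realization, so only reduced diagrams matter for Turaev volume.

We use the following criterion from \cite{SMALL, TH}. If $D$ is reduced and $\chi(F(D))\le0$, then $D$ is hyperbolic exactly when no disk in $F(D)$ contains a crossing and has boundary meeting the projection in two points. The same criterion applies to any reduced alternating projection with disk faces on such a surface.

The goal of this section is the following estimate.

\begin{theorem}\label{bound}
Let $D$ be a reduced hyperbolic diagram whose shadow contains a connected shadow $G$ with at least one vertex, and regard $G$ as embedded in $F(D)$. Suppose that every boundary component of a regular neighborhood of $G$ has length at least $4$. Suppose also that positive angles $\alpha_e,\beta_e$ with $\alpha_e+\beta_e\le\pi$ are placed on the two sides of each edge $e$ of $G$, so that the angles along each boundary component add up to at least $2\pi$. Then
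\[\vol_T(D)\ge2\sum_ek(\alpha_e,\beta_e).\]
\end{theorem}

We first identify $k$ as a volume. Fix a plane $\Pi$ in $\mathbb H^3$. A circle of radius $r$ in $\Pi$ is the orthogonal projection of the ideal boundary of a plane lying above $\Pi$ at distance $h$, where $\sinh h\sinh r=1$. Orthogonal circles give orthogonal planes.

Take two orthogonal circles, whose planes are at distances $h$ and $h'$. Their centers and their two intersection points span a kite, with angles $\alpha$ and $\beta$ at the centers. Let $P(\alpha,\beta)$ be the polyhedron that lies over this kite, between $\Pi$ and the two planes. It has two ideal vertices. Its dihedral angles are $\alpha$ and $\beta$ along the edges over the centers, which have lengths $h$ and $h'$, and are $\pi/2$ elsewhere.

\begin{lemma}\label{kite}
The volume of $P(\alpha,\beta)$ is $k(\alpha,\beta)$. The function $k$ is concave, with partial derivatives $-h/2$ and $-h'/2$.
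\end{lemma}

\begin{proof}
Half of the kite is a right triangle whose legs are the two radii. This gives $\tan(\alpha/2)=\sinh h/\cosh h'$ and $\tan(\beta/2)=\sinh h'/\cosh h$, and hence
\[\tan\frac{\alpha\pm\beta}2=\sinh(h\pm h').\]
So $dk=-\frac12(h\,d\alpha+h'\,d\beta)$, which is Schl\"afli's formula for the volume. As $\alpha=\beta$ tends to $\pi/2$, the plane $\Pi$ shrinks to an ideal point. The volume then tends to a quarter of $\vo$, and this is $k(\pi/2,\pi/2)$. Concavity holds because $\lambda$ is convex.
\end{proof}

We write $P(\pi/2,\pi/2)$ for the limiting polyhedron just described.

Let $\|N\|$ denote the simplicial volume of a compact orientable $3$-manifold with toral boundary. It equals $\vol(N)/\vt$ if $N$ is hyperbolic, vanishes if $N$ is Seifert fibered, and does not increase under Dehn filling. It is subadditive under gluing along tori, and additive when the tori are incompressible. See \cite{Thurston, BBF}. For a surface $S\subset N$, let $N_S$ be the result of cutting $N$ along $S$ and doubling along the copies of $S$.

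\begin{lemma}\label{ast}
Let $N$ be irreducible, with incompressible toral boundary. Let $S$ be a two-sided incompressible surface in $N$, each component of which has boundary and is neither a disk nor a boundary-parallel annulus. Then $\|N_S\|\le2\|N\|$.
\end{lemma}

\begin{proof}
For hyperbolic $N$ this is the theorem of Agol, Storm and Thurston \cite[Theorem 9.1]{AST}. In general, isotope $S$ to meet the JSJ tori minimally, so that it meets each piece in an essential surface. Then $N_S$ is a union along tori of the manifolds obtained by cutting and doubling the pieces. In a Seifert fibered piece the surface is vertical or horizontal, and the result has simplicial volume zero. The claim follows from the hyperbolic case and subadditivity.
\end{proof}

Now let $G$ be a shadow embedded in a closed orientable surface $F$, with its complementary regions checkerboard colored $A$ and $B$. The regions need not be disks. Draw $G$ on both ends of $F\times[-1,1]$ and remove a small half-ball at each vertex, calling the result $X(F,G)$. Double it along the $A$-regions and then along the $B$-regions. This gives a manifold $W(F,G)$, made of four copies of $X(F,G)$, with toral boundary.

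\begin{lemma}\label{twocuts}
Let $F$ be orientable, of positive genus. Let $M$ be the complement of a tg-hyperbolic link in $F\times I$ that has a reduced alternating projection $G$ with disk faces. Then $\vol(M)\ge\frac14\vt\|W(F,G)\|$.
\end{lemma}

\begin{proof}
Let $N$ be the double of the link exterior along $F\times\partial I$, so that $\vt\|N\|=2\vol(M)$. We use two facts from \cite{HP}. The checkerboard surfaces are $\pi_1$-essential, and cutting along both of them leaves two copies of $F\times[0,1]$, each with $G$ drawn on one end and its vertices removed. So the checkerboard surfaces in the two halves of $N$ cut $N$ into two copies of $X=X(F,G)$.

Cut $N$ along the $A$-surfaces and double, obtaining an irreducible manifold $N'$. Lemma \ref{ast}, applied to the frontier of a neighborhood of these surfaces, gives $\|N'\|\le2\|N\|$. The $B$-faces double to a surface $S$ in $N'$. It cuts $N'$ into two copies of $Y$, the double of $X$ along its $A$-faces. Thus $N'_S$ consists of two copies of $W(F,G)$.

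We check that Lemma \ref{ast} applies to $S$. Suppose that $E\subset Y$ is a compressing disk for $S$, meeting the $A$-faces minimally. Since these faces are disks and $X$ is irreducible, the intersection has no closed curves. It is not empty, since the $B$-faces are disks.

An outermost arc cuts off a disk in $X$ whose boundary is a curve on one end of $F\times[-1,1]$ meeting $G$ twice. This curve bounds a disk in $F$, which contains no crossing by the hyperbolicity criterion. So the curve cuts across a single edge and back, and $E$ can be isotoped across that edge to reduce the intersection. This contradiction shows that $S$ is incompressible. No component of $S$ is a boundary-parallel annulus, because each copy of $Y$ contains an incompressible copy of $F$.

Hence $2\|W(F,G)\|\le2\|N'\|\le4\|N\|=8\vol(M)/\vt$.
\end{proof}

\begin{lemma}\label{fill}
Smoothing a vertex of $G$ does not increase $\|W(F,G)\|$. Moreover, suppose that no component of $G$ is a circle or lies in a disk of $F$, and let $\widehat F$ be obtained by capping off a regular neighborhood of $G$ with disks. Then $\|W(F,G)\|\ge\|W(\widehat F,G)\|$.
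\end{lemma}

\begin{proof}
Smoothing a vertex glues its two half-balls back into $X(F,G)$. The flat side of each is now divided into a band of one color between two caps of the other. Doubling along the caps and then along the band turns the half-ball into a solid torus. So smoothing performs Dehn filling on $W(F,G)$.

For the second claim, let $F_1$ be the union of a regular neighborhood of $G$ with the complementary regions that are disks. Each curve $\gamma$ of $\partial F_1$ is essential in $F$, since a disk that it bounded would contain a component of $G$. The annulus $\gamma\times[-1,1]$ gives two tori in $W(F,G)$.

Say that $\gamma$ lies in an $A$-region. Folding along the $B$-regions gives a map $W(F,G)\to F\times S^1$ that takes each of these tori homeomorphically to $\gamma\times S^1$. So the tori are incompressible, and $\|W(F,G)\|$ is at least the simplicial volume of the part lying over $F_1$. The manifold $W(\widehat F,G)$ is a Dehn filling of that part.
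\end{proof}

\begin{lemma}\label{pattern}
Suppose that all regions of $G\subset F$ are disks with at least four sides, and that angles are placed on the sides of the edges as in Theorem \ref{bound}. Then $\vt\|W(F,G)\|\ge8\sum_ek(\alpha_e,\beta_e)$.
\end{lemma}

\begin{proof}
We may assume that $F$ is connected. Suppose first that every face is a square, so that $F$ is a torus. There are twice as many edges as faces, which forces $\alpha_e+\beta_e=\pi$ for all $e$. Hence $k(\alpha_e,\beta_e)\le\vo/4$. The complement in $W(F,G)$ of the copies of the torus $F\times\{0\}$ is hyperbolic, made of eight copies of $P(\pi/2,\pi/2)$ for each edge. The claim follows in this case.

Otherwise we use \cite[Theorem 3]{BS}. For right angles, it says that $F$ has a hyperbolic metric with a circle circumscribed about each face, adjacent circles being orthogonal, provided that every nonempty set $U$ of faces is incident to more than $2|U|$ edges. That condition holds here. The number of incident edges is at least half the total number of sides of the faces in $U$, which is at least $2|U|$. Equality throughout would mean that $U$ contains every face and that all faces are squares.

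The circle pattern divides $F$ into kites, one for each edge. Their angles $\alpha_e^*,\beta_e^*$ add up to $2\pi$ around each face. The polyhedra $P(\alpha^*_e,\beta^*_e)$ fit together to form one half of $X(F,G)$, with geodesic base $F\times\{0\}$ and with geodesic faces meeting at right angles. The horospheres tangent to the base match up. So $W(F,G)$ is a complete hyperbolic manifold of volume $8\sum_e k(\alpha_e^*,\beta_e^*)$.

Let $h_f>0$ be the distance from the base to the face $f$, and let $\Phi_f\ge2\pi$ be the sum of the given angles around $f$. By Lemma \ref{kite},
\[
\sum_ek(\alpha_e,\beta_e)\le\sum_ek(\alpha_e^*,\beta_e^*)-\frac12\sum_fh_f(\Phi_f-2\pi)\le\sum_ek(\alpha_e^*,\beta_e^*).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
A connected $4$-regular graph whose boundary walks all have length at least $4$ caps off to a surface of nonpositive Euler characteristic. Hence $\chi(F(D))\le0$, and neither $G$ nor any component of a lift of $G$ lies in a disk. If $F(D)$ is nonorientable, pass to its orientation double cover. This doubles both sides of the inequality and preserves the lengths and angle sums of the boundary walks, although the lift of $G$ may have two components.

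Next we remove the crossing-free circles left by the smoothing. Since the original shadow is connected, any such circle touches another component at a smoothed crossing. Changing that smoothing absorbs the circle, without changing the edges of $G$ or the cyclic orders at its vertices.

Now Lemmas \ref{twocuts}, \ref{fill} and \ref{pattern} give
\[\vol_T(D)\ge\tfrac14\vt\|W(\widehat F,G)\|\ge2\sum_ek(\alpha_e,\beta_e).\qedhere\]
\end{proof}

\section{Turaev volume of virtual links}

We can now prove the main theorem. The copy of $G$ inside a competing diagram need not have the crossing information of $D$, so it may lie in its surface quite differently. Admissibility is what makes the estimate independent of this embedding.

\begin{proof}[Proof of Theorem \ref{main}]
Let $D'$ be a reduced hyperbolic diagram of $K$. By Theorem \ref{contain}, its shadow contains the shadow $G$ of $D$. This embeds $G$ in $F(D')$, with all boundary walks of length at least $4$.

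Each side of an edge $e$ runs from a corner at one end of $e$ to a corner at the other. Give that side the average of the two corner weights as its angle. The sum of the angles along a boundary walk is then its total weight, which is at least $2\pi$.

At each end of $e$, the two corners have weights $\alpha_e$ and $\beta_e$. So the angles on the two sides of $e$ are either $\alpha_e$ and $\beta_e$, or both $(\alpha_e+\beta_e)/2$. Since $\lambda\ge0$, the value of $k$ is at least $k(\alpha_e,\beta_e)$ in both cases. Theorem \ref{bound} now gives (i).

For (ii), we compute the volume of the realization of $D$, as in \cite{ACM, CKP1, KK}. Suppose first that $F(D)$ is orientable. The checkerboard surfaces cut the complement into two pieces. Build each from $2c$ copies of $P(2\pi/p,2\pi/q)$, one for each edge. The angles add up to $2\pi$ over the center of every face, and the faces are regular ideal polygons.

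The complement is recovered by gluing each face of one piece to the corresponding face of the other, with a rotation by one side \cite{HP}. These gluings are isometries, and four right angles meet along each crossing arc. Horospheres chosen in the same way at all ideal vertices match up, so the structure is complete. Its volume is $4c\,k(2\pi/p,2\pi/q)$. If $F(D)$ is nonorientable, the same construction in the double cover is invariant under the covering translation, and gives the same value. This is the lower bound in (i), which proves (ii).

Finally, an alternating diagram is its own realization, which gives (iii).
\end{proof}

\begin{corollary}\label{girth}
If $K$ has a connected diagram $D$ with $c$ crossings and girth at least $p\ge4$, then
\[c\,V_p\le\vol_T(K)\le2\vo\,c .\]
If $D$ is alternating, then $\dfrac{V_p}{2\vo}\vol(K)\le\vol_T(K)\le\vol(K)$. Here $V_p=2\vo-4\pi^2/p^2+O(p^{-4})$.
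\end{corollary}

\begin{proof}
The constant weight $2\pi/p$ is admissible, which gives the lower bound.

Suppose that a disk in $F(D)$ has boundary meeting the projection twice and contains $v\ge1$ crossings. By Euler's formula it contains at least $v$ whole faces. These use fewer than $4v$ corners, so one of them has fewer than four sides, which is impossible. Hence $D$ is hyperbolic. By \cite{ACM}, applied in a double cover if necessary, the volume of its realization is at most $2\vo c$. The remaining claims follow.
\end{proof}

It remains to see that wide diagrams are plentiful.

\begin{lemma}\label{covers}
Every alternating diagram of type $(p,q)$ has wide finite covers with arbitrarily many crossings. Such diagrams exist for all $p,q\ge4$.
\end{lemma}

\begin{proof}
Say that $p\le q$. The universal cover of $F(D)$ carries the tiling in which $p$-gons and $q$-gons alternate around each vertex. Conversely, the quotient of this tiling by a torsion-free subgroup of finite index in its group of color- and orientation-preserving symmetries carries an alternating diagram of type $(p,q)$.

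By residual finiteness, there are finite covers of arbitrarily large degree in which every closed walk of length less than $q$ lifts to a closed walk in the tiling. Walks of length at least $q$ have weight at least $2\pi$, so it is enough to consider the tiling.

Prolong the sides of an $n$-gonal tile along the strands, obtaining $2n$ rays. A cycle that surrounds the tile meets every ray, and each vertex lies on at most two rays. So the cycle has length at least $n$. It follows that the girth is $p$. It also follows that a cycle of length less than $q$ bounds a single $p$-gon, since a cycle surrounding two or more tiles surrounds a $q$-gon.

Now take a closed turning walk of length less than $q$. Some segment of it runs once around a cycle, and so around a $p$-gon. If this is the whole walk, its weight is $2\pi$. If not, the rest of the walk is closed and does not backtrack, so it includes a second such segment. The walk then has at least $2(p-1)\ge p$ corners of weight $2\pi/p$.
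\end{proof}

\section{Some Turaev volumes}

\begin{example}
For odd $n\ge3$, take the quotient of the alternating square weave by the lattice generated by $(n,1)$ and $(-1,n)$. This is an alternating link of two components in a thickened torus. It has $n^2+1$ crossings and girth $4$. Its Turaev volume and its hyperbolic volume are both $(n^2+1)\vo$.
\end{example}

\begin{example}
Wide diagrams of types $(5,5)$, $(6,6)$ and $(8,8)$ with $c$ crossings represent links of Turaev volume $c$ times $5.453\ldots$, $6.106\ldots$ and $6.675\ldots$, respectively. Virtualizing a crossing, in the sense of \cite{TH}, preserves the shadow and the state circles. So all $2^c$ virtualizations of a wide diagram represent links of the same Turaev volume.
\end{example}

We turn to classical links, and consider the possible Turaev surfaces one at a time.

\begin{lemma}\label{genus}
Let $D$ be a hyperbolic diagram, and put $m=2-\chi(F(D))$. If $m\ge2$, then $\vol_T(D)\ge mV_{2m}$.
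\end{lemma}

\begin{proof}
We may assume that $D$ is reduced. If two distinct faces of the same color meet at a crossing, smooth it so as to merge them. All faces remain disks. Repeating this leaves one face of each color. There are then $m$ crossings, and each face has $2m$ sides. Apply Theorem \ref{bound} with all angles equal to $\pi/m$.
\end{proof}

\begin{lemma}\label{small}
Let $D$ be a connected virtual diagram of a classical link $L$. Then $F(D)$ is not a projective plane. If $F(D)$ is a sphere and $D$ is hyperbolic, then the realization of $D$ is $L$ itself.
\end{lemma}

\begin{proof}
Let $D$ have $c$ crossings and $v$ $A$-circles. Its Kauffman bracket is the sum over all states of $A^{c-2b}\delta^{s-1}$, where $\delta=-A^2-A^{-2}$, the state has $b$ $B$-smoothings, and $s$ is its number of circles. These circles bound the subsurface $H\subset F(D)$ formed by the $A$-faces and $b$ bands.

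Suppose that $F(D)$ is a projective plane. Put $\epsilon=0$ if $H$ is planar and $\epsilon=1$ otherwise. If $H$ has $n$ components, then $v-b+s=2n-\epsilon$. So the exponents contributed by the state are congruent to $c-2v-2-2\epsilon$ modulo $4$.

At $A=e^{i\pi/4}$, only states with $s=1$ contribute. These have $b=v-1+\epsilon$, so those with the same $\epsilon$ contribute equally. Both values of $\epsilon$ occur, from a spanning tree of the graph of $A$-faces and from the complement of a spanning tree of its dual. Hence the bracket has nonzero terms in two different classes modulo $4$. This never happens for a classical link.

Now suppose that $F(D)$ is a sphere, with $D$ hyperbolic and reduced. The bracket of $D$ is that of a prime reduced alternating classical diagram with $c$ crossings. So it has span $4c$ and is nonzero at $e^{i\pi/4}$. The second fact shows that every virtual diagram of $L$ is connected. A connected virtual diagram with $c'$ crossings has at most $c'+2$ state circles, and hence span at most $4c'$. Thus $D$ has the least number of crossings among virtual diagrams of $L$.

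Boden and Rushworth \cite{BR}, extending Manturov's result for knots, proved that such a diagram has the least supporting genus. So $D$ is classical, up to virtual moves. For a classical diagram, $F(D)$ is a Heegaard surface of $S^3$ onto which $L$ projects as the realization \cite{Turaev}. When this surface is a sphere, the realization is $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
By Lemma \ref{genus}, a hyperbolic diagram with $\chi(F(D))\le0$ has volume at least $2V_4=2\vo$. So by Lemma \ref{small}, a diagram of a classical link with smaller volume has that link as its realization. The link is then hyperbolic and alternating, and the volume is its hyperbolic volume. A hyperbolic alternating link always satisfies $\vol_T\le\vol_{CT}\le\vol$. This proves (i) and the statement about links of Turaev volume less than $2\vo$.

For (ii), let $D$ be a classical hyperbolic diagram of $L$, so that $F(D)$ is a Heegaard surface. If its genus is $0$, then $\vol_T(D)=\vol(L)$. If its genus is $1$, then $S^3\setminus L$ is a Dehn filling of the complement of the realization, so $\vol_T(D)>\vol(L)$. If its genus is at least $2$, then $\vol_T(D)\ge4V_8$ by Lemma \ref{genus}.

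The trivial knot is not hyperbolic, so its Turaev volume is at least $2\vo$. This value is attained by the two-crossing virtual diagram of \cite[Section 4]{TH}, whose Turaev surface is a Klein bottle with two square faces.
\end{proof}

\begin{example}
A hyperbolic alternating link with two twist regions is a Dehn filling of an augmented link of volume $2\vo$. So its Turaev volume is its hyperbolic volume. This includes all the hyperbolic twist knots.

A hyperbolic link with $c\ge5$ crossings has volume at most $(c-5)\vo+4\vt$ by \cite{Adams}, and this is less than $26.05$ for $c\le11$. So $\vol_{CT}=\vol$ for every hyperbolic alternating link with at most $11$ crossings.
\end{example}

Two questions stand between these results and the full conjecture of \cite{TH}. Theorem \ref{bound} is sharp only in right-angled situations, and Theorem \ref{contain} has no known classical counterpart.

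\begin{question}
Can smoothing a crossing of an alternating link in a thickened surface increase its hyperbolic volume?
\end{question}

\begin{question}
Does every hyperbolic classical diagram $D$ of a hyperbolic link $L$ satisfy $\vol_T(D)\ge\vol(L)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Adams} C. Adams, \emph{Triple crossing number of knots and links}, J. Knot Theory Ramifications 22 (2013).

\bibitem{SMALL} C. Adams, C. Albors-Riera, B. Haddock, Z. Li, D. Nishida, B. Reinoso and L. Wang, \emph{Hyperbolicity of links in thickened surfaces}, Topology Appl. 256 (2019).

\bibitem{ACM} C. Adams, A. Calderon and N. Mayer, \emph{Generalized bipyramids and hyperbolic volumes of alternating $k$-uniform tiling links}, Topology Appl. 271 (2020).

\bibitem{TG} C. Adams, O. Eisenberg, J. Greenberg, K. Kapoor, Z. Liang, K. O'Connor, N. Pacheco-Tallaj and Y. Wang, \emph{TG-hyperbolicity of virtual links}, arXiv:1904.06385.

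\bibitem{TH} C. Adams, O. Eisenberg, J. Greenberg, K. Kapoor, Z. Liang, K. O'Connor, N. Pacheco-Tallaj and Y. Wang, \emph{Turaev hyperbolicity of classical and virtual knots}, arXiv:1912.09435.

\bibitem{AST} I. Agol, P. Storm and W. Thurston, \emph{Lower bounds on volumes of hyperbolic Haken $3$-manifolds}, with an appendix by N. Dunfield, J. Amer. Math. Soc. 20 (2007).

\bibitem{BS} A. Bobenko and B. Springborn, \emph{Variational principles for circle patterns and Koebe's theorem}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem{BR} H. Boden and W. Rushworth, \emph{Minimal crossing number implies minimal supporting genus}, Bull. Lond. Math. Soc. 53 (2021).

\bibitem{BBF} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti, \emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. 6 (2014).

\bibitem{CKP1} A. Champanerkar, I. Kofman and J. Purcell, \emph{Geometry of biperiodic alternating links}, arXiv:1802.05343.

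\bibitem{CKP2} A. Champanerkar, I. Kofman and J. Purcell, \emph{Right-angled polyhedra and alternating links}, arXiv:1910.13131.

\bibitem{dGS} M. de Graaf and A. Schrijver, \emph{Making curves minimally crossing by Reidemeister moves}, J. Combin. Theory Ser. B 70 (1997).

\bibitem{HS} J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology 33 (1994).

\bibitem{HP} J. Howie and J. Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{KP} E. Kalfagianni and J. Purcell, \emph{Alternating links on surfaces and volume bounds}, arXiv:2004.10909.

\bibitem{KK} R. Kaplan-Kelly, \emph{Right-angled links in thickened surfaces}, arXiv:2203.08963.

\bibitem{Kup} G. Kuperberg, \emph{What is a virtual link?}, Algebr. Geom. Topol. 3 (2003).

\bibitem{Man1} V. O. Manturov, \emph{Parity in knot theory}, Sb. Math. 201 (2010).

\bibitem{Man2} V. O. Manturov, \emph{An almost classification of free knots}, Dokl. Math. 88 (2013).

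\bibitem{Sch} A. Schrijver, \emph{On the uniqueness of kernels}, J. Combin. Theory Ser. B 55 (1992).

\bibitem{Thurston} W. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem{Turaev} V. Turaev, \emph{A simple proof of the Murasugi and Kauffman theorems on alternating links}, Enseign. Math. 33 (1987).

\end{thebibliography}

\end{document}
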